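\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Hypergraph containers from a sampling game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the container theorem of Saxton and Thomason in its
complete form, with degree measure, averaged co-degrees, the online property
and the extension to sparse sets. The containers are read off from a finite
game, in which one player selects vertices and the other samples from the
selection. A second moment calculation shows that the sampler can win. There
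is no induction on the uniformity, and no auxiliary hypergraph is built.

The proof also lowers the measure of the containers of an $r$-uniform
hypergraph from about $1-1/r!$ to about $1-1/r$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is a hypergraph whose edges all have $r$ vertices, and a
set of vertices is \emph{independent} when it includes no edge. The container
theorem was proved independently by Balogh, Morris and Samotij~\cite{BMS} and
by Saxton and Thomason~\cite{ST}. It says that, if the edges do not overlap
too much, then each independent set $I$ has a small subset $T$ which
determines a \emph{container} $C(T)\supset I$, and this container omits a fair
share of the vertices. Since there are few small sets, there are few
containers. The survey~\cite{BMSicm} describes many uses of this fact.

For graphs the method goes back to Kleitman and Winston~\cite{KW} and to
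Sapozhenko~\cite{Sap}. The original proofs for $r$-graphs use vertices of $I$
to build hypergraphs of uniformity $r-1,r-2,\ldots,1$, and much of the labour
goes into controlling the co-degrees of these. Shorter routes have been found
since. Saxton and Thomason~\cite{STs} gave one for simple hypergraphs, and
Bernshteyn, Delcourt, Towsner and Tserunyan~\cite{BDTT} gave a non-algorithmic
one. The shortest general proofs we know are those of Nenadov and
Pham~\cite{NP} and of Campos and Samotij~\cite{CS}. The former keeps the
induction on~$r$ and the co-degree thresholds, but analyses them much more
economically. The latter paper has two arguments, one by weighted covers and
the other by the hard-core model and Janson's inequality.

These proofs do not deliver everything in the main theorem of Saxton and
Thomason \cite[Theorem~3.4]{ST}. That theorem assumes nothing about the
maximum degree and bounds co-degrees only on average. It applies to sparse
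sets as well as independent ones, and its containers can be built online (for
simple hypergraphs in~\cite{ST}, and for all in~\cite{STo}). As far as we
know, it has been proved only by the original argument and by the one-pass
variant in~\cite{STo}, which relies on the original calculations.

Our purpose is to prove the whole of that theorem, with a better constant,
using only the inequalities of Markov, Chebyshev and Cauchy--Schwarz. The idea
is as follows. Measure sets of vertices by their share of the degree sum; then
an independent set has measure at most $1-1/r$. Let $X$ be a sparse random set
of vertices. The degrees inside $X$ are roughly proportional to the original
degrees, so an independent subset of $X$ takes up at most about $1-1/r$ of the
measure of~$X$. Now let an opponent choose a set $C$ one vertex at a time,
deciding about each vertex before learning whether it is in~$X$. Then
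$T=C\cap X$ is a fair sample of~$C$. So if $T$ is independent, the measure of
$C$ is at most about $1-1/r$. A backward induction, which makes no reference
to the hypergraph, turns this statement into the container theorem.

Several ingredients are borrowed. The principle that a random strategy which
can beat every adaptive opponent yields a deterministic winning strategy is
well known; see Ben-David, Borodin, Karp, Tardos and Wigderson~\cite{BBKTW}
and Spencer~\cite{Sp}. Sampling from a stream chosen by such an opponent was
studied, using martingales, by Ben-Eliezer and Yogev~\cite{BY}. Our algorithm
has the general one-pass form set out in~\cite[\S2.1]{STo}, though with a
different rule. The closest earlier proof in spirit is the hard-core argument
of~\cite{CS}, which also separates a general construction from an estimate
about a random set. Random samples are used to build containers, in other
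ways, in~\cite{STs} and by Nenadov~\cite{N1,N2}. What we believe to be new is
the reduction of containers to a sampling game.

The theorem is stated in~\S\ref{sec:containers}. The game and the algorithm
are in~\S\ref{sec:algorithm}, and the calculations are in~\S\ref{sec:calc}.
These two sections quote no result from the papers above. Some limitations of
the method are noted in~\S\ref{sec:postscript}.

\subsection{A little notation}

Throughout, $G$ is an $r$-graph on $[n]=\{1,\ldots,n\}$, with $r\ge2$, with
$e(G)>0$ edges and with average degree~$d$; thus $nd=re(G)$. We write $G[S]$
for the subgraph induced by~$S$, $\Pow[n]$ for the power set of~$[n]$, and
$S+v$ for $S\cup\{v\}$. By convention $[0]=\emptyset$. A hypergraph $H$ is
\emph{$b$-degenerate} when $e(H[S])\le b|S|$ for all sets $S$ of its vertices.

\section{Containers}\label{sec:containers}

The statement needs two definitions, both taken from~\cite{ST}. For
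$\sigma\subset[n]$, let $d(\sigma)$ count the edges that include~$\sigma$, and
put $d(v)=d(\{v\})$.

\subsection{The co-degree function and degree measure}

\begin{defn}\label{def:delta}
For $2\le j\le r$, let $d^{(j)}(v)$ be the largest value of $d(\sigma)$ over
the $j$-sets $\sigma$ containing~$v$. For $\tau>0$ put
\[
\delta_j(\tau)=\frac{1}{\tau^{j-1}nd}\sum_{v}d^{(j)}(v)
\qquad\text{and}\qquad
\delta(G,\tau)=\sum_{j=2}^r 2^{\binom r2-1-\binom{j-1}2}\,\delta_j(\tau).
\]
We call $\delta(G,\tau)$ the \emph{co-degree function}.
\end{defn}

\begin{defn}
The \emph{degree measure} is the probability measure $\mu$ on $[n]$ given by
$\mu(v)=d(v)/nd$.
\end{defn}

\subsection{The main theorem}

A function $C:\Pow[n]\to\Pow[n]$ has the \emph{online property} if
$C(T)\cap[w]=C(T\cap[w])\cap[w]$ whenever $T\subset[n]$ and $w\in[n]$.

\begin{thm}\label{thm:cover}
Suppose that $\tau,\zeta>0$ and $\delta(G,\tau)\le\zeta$. Then some function
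$C:\Pow[n]\to\Pow[n]$ with the online property satisfies the following. Let
$I\subset[n]$ be independent or, more generally, let $G[I]$ either be
$\lfloor\tau^{r-1}\zeta e(G)/n\rfloor$-degenerate or have at most
$2r\tau^re(G)/\zeta$ edges. Then $I$ has a subset $T$ such that
\begin{itemize}
\item[(a)] $I\subset C(T)$,
\item[(b)] $\mu(T)\le2\tau/\zeta$,
\item[(c)] $|T|\le2\tau n/\zeta^2$, and
\item[(d)] $\mu(C(T))\le1-1/r+4\zeta+2r\tau/\zeta$.
\end{itemize}
\end{thm}

\begin{rem}
In \cite[Theorem~3.4]{ST} the container is determined by an $r$-tuple of
subsets of~$I$, each satisfying (b) and~(c). The bound in~(d) has $1/r!$ in
place of $1/r$, and the online property is asserted for simple hypergraphs. To
recover that statement, use the tuple $(T,\emptyset,\ldots,\emptyset)$ and let
the container depend on the first coordinate alone. Theorem~\ref{thm:cover}
also contains \cite[Theorem~1.1]{STo}.
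\end{rem}

\subsection{Optimality}

The constant $1-1/r$ in~(d) cannot be lowered. In the complete $r$-partite
$r$-graph with classes of size~$m$, any $r-1$ classes form an independent set
of measure $1-1/r$. Here $\delta_j(\tau)=(\tau m)^{1-j}$, so for large $m$ the
theorem applies with $\zeta$ and $\tau/\zeta$ as small as we please.

\section{The Algorithm}\label{sec:algorithm}

The hypergraph plays no part in this section. Fix any family $\W$ of pairs
$(C,T)$ of subsets of~$[n]$. In the application, $\W$ will consist of the
pairs in which $T$ is small and $C$ is not large unless $T$ spans many edges.

\subsection{The sampling game}

Two players, Selector and Sampler, go through the vertices in order. At
vertex~$v$, Selector decides whether to put $v$ into~$C$. If she does, Sampler
decides whether to put it into $T$ as well. Sampler wins if $(C,T)\in\W$ at
the end. We can think of Sampler's decisions as a set $X$, so that
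$T=C\cap X$. A strategy for Selector is then a map of the following kind.

\begin{defn}
A map $A:\Pow[n]\to\Pow[n]$ is \emph{predictable} if, for each $v\in[n]$,
whether $v\in A(X)$ depends only on $X\cap[v-1]$.
\end{defn}

The next lemma says that containers exist provided no strategy for Selector
wins every time. The reason is simple. If Sampler can afford not to
sample~$v$, we put $v$ into the container without consulting~$I$. If he needs
to sample~$v$, we let him do so when $v\in I$, and when $v\notin I$ we pretend
that Selector passed over~$v$.

\begin{lem}\label{lem:game}
Suppose that, for every predictable map $A$, there is a set $X\subset[n]$ with
$(A(X),A(X)\cap X)\in\W$. Then there is a function $C:\Pow[n]\to\Pow[n]$ with
the online property such that every $I\subset[n]$ has a subset $T$ with
$I\subset C(T)$ and $(C(T),T)\in\W$.
\end{lem}

\subsection{Proof of Lemma~\ref{lem:game}}

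We first list Sampler's winning positions. Put $\W_n=\W$. For $v=n,\ldots,1$,
let $\W_{v-1}$ consist of the pairs $(C,T)$ of subsets of $[v-1]$ such that
\begin{equation}\label{eqn:win}
(C,T)\in\W_v,\quad\text{and at least one of $(C+v,T)$ and $(C+v,T+v)$ is in
$\W_v$.}
\end{equation}

We claim that $(\emptyset,\emptyset)\in\W_0$. Suppose not. Given $X$, start
with $A_0=\emptyset$, and let $A_v=A_{v-1}+v$ if
$(A_{v-1},A_{v-1}\cap X)\in\W_v$ and $A_v=A_{v-1}$ otherwise. The map
$A(X)=A_n$ is predictable. Moreover $(A_v,A_v\cap X)\notin\W_v$ for all~$v$,
by induction. Indeed, this is immediate if $v$ was not added. If $v$ was
added, then the previous pair lies in $\W_v$ but not in $\W_{v-1}$, so
by~(\ref{eqn:win}) neither of its two extensions lies in~$\W_v$. Taking $v=n$
gives $(A(X),A(X)\cap X)\notin\W$ for every~$X$, contrary to hypothesis.

Now let $C(I)$ and $T(I)$ be the output of the following algorithm on
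input~$I$.

\begin{tabbing}
\qquad\=start with $C=T=\emptyset$\\
\>for $v=1,\ldots,n$:\\
\>\qquad\=if $(C+v,T)\in\W_v$, add $v$ to $C$\\
\>\>otherwise, if $v\in I$, add $v$ to both $C$ and $T$
\end{tabbing}

By the claim and~(\ref{eqn:win}), the current pair lies in $\W_v$ after
step~$v$. Hence $(C(I),T(I))\in\W$, and clearly $T(I)\subset I\subset C(I)$.
The input is consulted only at vertices $v$ where the first test fails, and
such a vertex is in $I$ exactly when it is in $T(I)$. So the inputs $I$ and
$T(I)$ produce the same run, and $C(T(I))=C(I)$. Thus $T=T(I)$ is as required.
Finally, the first $w$ steps settle $C\cap[w]$ and read only the part of the
input in~$[w]$, which is the online property. \qed

\section{Container calculations}\label{sec:calc}

It remains to show that Sampler has a chance of winning by playing at random.
In the two lemmas below we assume that
\begin{equation}\label{eqn:hyp}
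0<p\le1,\qquad 0<\zeta\le1/4\qquad\text{and}\qquad\delta(G,p)\le\zeta^2.
\end{equation}
Let $X$ contain each vertex independently with probability~$p$, and put
\[
\xi_v=\frac{\mathbf 1_{v\in X}}{p}
\qquad\text{and}\qquad
m_v=\frac1{nd}\sum_{f\ni v}\ \prod_{u\in f\setminus\{v\}}\xi_u ,
\]
where the sum is over the edges $f$ containing~$v$. Then $\E\xi_v=1$,
$\E\xi_v^2=1/p$ and $\E m_v=\mu(v)$, and $m_v$ is independent of~$\xi_v$. For
$v\in X$, the number $m_v$ is just the degree of $v$ in $G[X]$, rescaled.

\subsection{Degrees and co-degrees}

The co-degree function is needed only for the following standard variance
estimate.

\begin{lem}\label{lem:degrees}
We have $\sum_v\mu(v)^2\le p\zeta^2$ and $\sum_v\E|m_v-\mu(v)|\le\zeta$.
\end{lem}

\begin{proof}
In Definition~\ref{def:delta}, the coefficient of $\delta_j$ is at least
$2^{r-2}\ge\binom{r-1}{j-1}$. Hence
\begin{equation}\label{eqn:binom}
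\sum_{j=2}^r\binom{r-1}{j-1}\delta_j(p)\le\zeta^2 .
\end{equation}
Each vertex has $d(v)\le\sum_{u\ne v}d(\{u,v\})\le\sum_ud^{(2)}(u)
=\delta_2(p)\,pnd$. So $\mu(v)\le p\zeta^2$, which gives the first inequality.

Let $f$ and $g$ be edges containing $v$, with $|f\cap g|=j$. The corresponding
products in $m_v$ have covariance $p^{1-j}-1$, which vanishes when $j=1$.
Given $f$ and $j\ge2$, there are at most $\binom{r-1}{j-1}d^{(j)}(v)$ such
edges~$g$. Therefore
\[
\Var m_v\le\mu(v)\eta_v,\qquad\text{where}\quad
\eta_v=\sum_{j=2}^r\binom{r-1}{j-1}\frac{d^{(j)}(v)}{p^{j-1}nd}.
\]
Now $\sum_v\eta_v$ is the left side of~(\ref{eqn:binom}). By Cauchy--Schwarz,
\[
\sum_v\E|m_v-\mu(v)|\le\sum_v\sqrt{\mu(v)\eta_v}
\le\Bigl(\sum_v\eta_v\Bigr)^{1/2}\le\zeta.\qedhere
\]
\end{proof}

\subsection{The measures of $C$ and $T$}

Write $a=1-1/r$, and let $\W$ be the family of pairs $(C,T)$ satisfying
\begin{equation}\label{eqn:good}
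\mu(T)\le2p,\qquad|T|\le3pn\qquad\text{and}\qquad
\mu(C)\le a+4a\zeta+\frac{e(G[T])}{p^rnd}.
\end{equation}

\begin{lem}\label{lem:random}
If $A$ is predictable, then $(A(X),A(X)\cap X)\in\W$ with positive
probability.
\end{lem}

\begin{proof}
Put $C=A(X)$, $T=C\cap X$ and $w_v=\mathbf 1_{v\in C}-a$. Then $|w_v|\le a$,
and $w_v$ is determined by $X\cap[v-1]$. For an edge $f$, the sum
$\sum_{v\in f}w_v=|f\cap C|-(r-1)$ equals $1$ if $f\subset C$ and is at most
$0$ otherwise. Summing over the edges inside $X$ gives
\[
\sum_vw_v\xi_vm_v=\frac1{p^rnd}\sum_{f\subset X}\sum_{v\in f}w_v
\le\frac{e(G[T])}{p^rnd}.
\]
(This is the count behind \cite[inequality~(2)]{ST}, made in $G[X]$.) On the
other hand $\sum_vw_v\mu(v)=\mu(C)-a$. Subtracting, we obtain
\[
\mu(C)\le a+Y+Z+\frac{e(G[T])}{p^rnd},
\]
where
\[
Y=\sum_vw_v\mu(v)(1-\xi_v)
\qquad\text{and}\qquad
Z=\sum_vw_v\xi_v\bigl(\mu(v)-m_v\bigr).
\]

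For $u<v$, the product of the $u$th and $v$th terms of $Y$ is $1-\xi_v$ times
a function of $X\cap[v-1]$, so it has mean zero. By Lemma~\ref{lem:degrees}
and the independence of $\xi_v$ and $m_v$,
\[
\E Y^2\le\frac{a^2}{p}\sum_v\mu(v)^2\le a^2\zeta^2
\qquad\text{and}\qquad
\E|Z|\le a\sum_v\E|m_v-\mu(v)|\le a\zeta .
\]
Thus $\E|Y+Z|\le2a\zeta$, and Markov's inequality gives
$\Prob(Y+Z>4a\zeta)\le1/2$. It also gives $\Prob(|X|>3pn)\le1/3$. Lastly,
$\mu(X)$ has mean $p$ and variance at most $p\sum_v\mu(v)^2\le p^2\zeta^2$, so
$\Prob(\mu(X)>2p)\le\zeta^2\le1/16$ by Chebyshev's inequality. As
$1/2+1/3+1/16<1$, with positive probability none of these three events occurs.
Then (\ref{eqn:good}) holds, because $T\subset X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

If $\zeta>1/4$ or $\tau>\zeta$, the bound in~(d) exceeds~$1$, and we may take
$T=\emptyset$ and let $C$ be constantly~$[n]$. Otherwise put $p=\tau/\zeta$.
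Since $\delta_j(p)=\zeta^{j-1}\delta_j(\tau)$, we have
$\delta(G,p)\le\zeta\,\delta(G,\tau)\le\zeta^2$, so (\ref{eqn:hyp}) holds.

By Lemmas~\ref{lem:game} and~\ref{lem:random}, there is a function $C$ with
the online property such that every $I\subset[n]$ has a subset $T$ for which
$I\subset C(T)$ and the pair $(C(T),T)$ satisfies~(\ref{eqn:good}). This gives
(a) and~(b), and also~(c), because $3pn\le2\tau n/\zeta^2$.

Now let $I$ be as in the theorem. Then $e(G[T])\le2r\tau^re(G)/\zeta$. This is
clear if $G[I]$ itself has at most that many edges, and in the degenerate case
(c) gives $e(G[T])\le\tau^{r-1}\zeta e(G)|T|/n\le2\tau^re(G)/\zeta$. Recalling
that $nd=re(G)$ and $\zeta^{r-2}\le2^{2-r}\le2/r$, we find that
\[
\frac{e(G[T])}{p^rnd}\le2\zeta^{r-1}\le\frac{4\zeta}{r}.
\]
So (\ref{eqn:good}) yields $\mu(C(T))\le a+4a\zeta+4\zeta/r=1-1/r+4\zeta$,
which implies~(d). \qed

\section{Postscript}\label{sec:postscript}

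The price of the short proof is efficiency. The families $\W_v$ may be
exponentially large, and we offer no fast way to compute $C(T)$, whereas the
algorithm of~\cite{ST} runs in polynomial time for fixed~$r$.

The proof uses only~(\ref{eqn:binom}), so the powers of $2$ in the co-degree
function may be replaced by the smaller coefficients $\binom{r-1}{j-1}$. We
have made no further attempt to optimise the dependence on~$r$. For
hypergraphs of large uniformity, see Balogh and Samotij~\cite{BS}, Campos and
Samotij~\cite{CS}, and Campos and Cheng~\cite{CC}.

\end{document}
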